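\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\newtheorem*{clproblem}{Conlon-Lim Problem}
\newtheorem*{cstheorem}{Candela-Sisask Theorem}

\newcommand{\Acal}{{\mathcal A}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Zp}{\Z/p\Z}
\newcommand{\veps}{\varepsilon}

\title[Maximal sets for which $A+\dots+A+\lambda\cdot A$ misses a residue]{Maximal sets for which $A+\dots+A+\lambda\cdot A$ misses a residue modulo a prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how dense a set $A$ of residues modulo a large prime can be if the sum of $h$ copies of $A$ and of its dilate $\lambda\cdot A$ is not the whole group. Conlon and Lim asked how this threshold depends on $h$ when $\lambda$ is large. We compute it exactly for every $h\geq 1000$ and every non-zero integer $\lambda$. It tends to $1/(4h)$ as $|\lambda|$ grows. We then solve the inverse problem and describe the sets of almost maximal size. For $h=2$, which is the problem of sets with no solution to $x+y=mz$, we show that the same formula is false and we improve both the upper bound and the asymptotic lower bound.
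\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime and $A$ a subset of $\Zp$. We write $hA$ for the sum of $h$ copies of $A$ and $\lambda\cdot A$ for the set of the $\lambda a$ with $a\in A$. The study of {\em sums of dilates} modulo a prime was started by Plagne \cite{P} and Fiz Pontiveros \cite{FP}. One of its basic questions is to decide when such a sum must fill the group. For integers $h\geq2$ and $\lambda\neq0$, we put
$$
M_{h,\lambda}(p)=\max\{\,|A| : A\subset\Zp,\ hA+\lambda\cdot A\neq\Zp\,\}.
$$
If $p$ does not divide $h+\lambda$, a translation moves the missing residue to $0$. Then $M_{h,\lambda}(p)$ is also the largest size of a set with no solution to
$$
x_1+\dots+x_h+\lambda z=0.
$$
In particular, the case $h=2$, $\lambda=-m$ is that of {\em $m$-sum-free sets}.

The Cauchy-Davenport theorem shows that such a set has density at most about $1/(h+1)$. Fiz Pontiveros \cite[Conjecture 1.3]{FP} conjectured that this density can be approached whatever $\lambda$ is. Conlon and Lim \cite{CL} disproved the conjecture: if $h$ is large and $\lambda$ is large in terms of $h$, density $1/(h+2)$ already forces the sum to fill the group. They pointed out that this bound is not optimal and closed their paper with the following question (their $k$ is our $h+1$).

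\begin{clproblem}
Estimate, as a function of $h$, the least density which forces $hA+\lambda\cdot A$ to fill $\Zp$ up to $o(p)$ elements, when $\lambda$ is large in terms of $h$ and $p$ tends to infinity.
\end{clproblem}

There are two natural kinds of examples. The first is an interval, which gives the density $1/(h+|\lambda|)$ and is useless for large $\lambda$. The second goes back, for $h=2$, to an idea of Schoen (see \cite{CGG}). One takes an interval $I$ and keeps only those of its elements whose multiple by $\lambda$ falls in a second interval, placed so as to avoid $hI$. Both kinds belong to one family. Put $L=|\lambda|$ and, for an integer $n$ with $1\leq n\leq 1+L/h$, define
\begin{equation}
\label{defd}
v_n=1-\frac{hn}{h+L},\qquad \delta_n=\frac{nv_n}{L}=\frac{n(h+L-hn)}{L(h+L)},\qquad \delta=\max_n\delta_n .
\end{equation}
Let $\Acal_n$ be the set of residues of the integers $a$ such that
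\begin{equation}
\label{ensA}
\frac ap\in\bigcup_{i=0}^{n-1}\left[\frac iL,\frac{i+v_n}{L}\right].
\end{equation}
This is a union of $n$ equally spaced intervals, of total density $\delta_n$. After removal of a bounded number of elements, it has the required property.

Our first result is that, for large $h$, nothing does better.

\begin{thm}
\label{main}
Let $h\geq1000$ and $\lambda\neq0$ be integers. For all primes $p$,
$$
M_{h,\lambda}(p)=\delta p+O(1),
$$
where $\delta$ is given by \eqref{defd} and the implied constant depends only on $h$ and $\lambda$.
\end{thm}

A single interval is thus asymptotically optimal exactly when $|\lambda|\leq2h$. We also obtain an exact answer to the Conlon-Lim problem.

\begin{cor}
Let $h\geq1000$. If $\alpha>1/(4h)$ and $|\lambda|$ is large enough in terms of $h$ and $\alpha$, then for all large $p$ every $A\subset\Zp$ with $|A|\geq\alpha p$ satisfies $hA+\lambda\cdot A=\Zp$. If $\alpha\leq1/(4h)$, then for every $\lambda\neq0$ there are $\gamma>0$ and, for all large $p$, a set $A$ with $|A|\geq\alpha p$ and $|hA+\lambda\cdot A|\leq(1-\gamma)p$.
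\end{cor}

Next comes the inverse result. An {\em affine image} of a set is its image under a map $x\mapsto rx+s$ with $r\neq0$ in $\Zp$.

\begin{thm}
\label{inverse}
Let $h\geq1000$ and $\lambda\neq0$. There is a constant $C=C(h,\lambda)$ with the following property. If $\veps\geq0$ and $A\subset\Zp$ satisfies $hA+\lambda\cdot A\neq\Zp$ and $|A|\geq(\delta-\veps)p$, then $A$ differs in at most $C(\veps p+1)$ elements from an affine image of a set $\Acal_n$ with $\delta_n=\delta$.
\end{thm}

Some restriction on $h$ is necessary, as the case $h=2$ shows. For $m\geq3$, Candela and de Roton \cite{CdR} proved that the asymptotic density of an $m$-sum-free set modulo $p$ is at most $1/3.0001$. The best bounds known to us are those of Candela, Gonz\'alez-S\'anchez and Grynkiewicz \cite{CGG}: the maximal density lies between $1/8$ and $1/3.1955$. The value $1/8$ is also the limit of \eqref{defd} for $h=2$. The remaining case $\lambda=-2$ is a question of Kravitz. There, Lev, Matolcsi, Pach and Varga \cite{LMPV} obtained the bound $2/7$, and the optimal value $1/4$ was reached very recently in \cite{Kr}.

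\begin{thm}
\label{two}
For $|\lambda|\geq2$, $\lambda\neq-2$, let $d(\lambda)=\lim_{p\to\infty}M_{2,\lambda}(p)/p$. Then
$$
d(\lambda)\leq\frac14\qquad\text{and}\qquad\liminf_{|\lambda|\to\infty}d(\lambda)\geq\frac{1021}{8100}>\frac18 .
$$
\end{thm}

We do not determine $d(\lambda)$ for $|\lambda|\geq3$, and we leave open whether Theorem \ref{main} holds for $3\leq h\leq999$.

The strategy for Theorems \ref{main} and \ref{inverse} comes from the work of Plagne and de Roton \cite{PdR} on subsets of $[0,1]$ with no solution to $x+y=3z$. They bound a sumset from below through the diameter of the set, following Ruzsa \cite{Ruz}. They then show that holes in the top block of the set create room elsewhere, but never more than they cost. We use the same accounting. After an affine map, $hA$ is a long interval, except for holes near its two ends. These holes leave more room for $\lambda\cdot A$. However, they can only occur if $A$ is deficient near its own ends, and we prove that the deficiency outweighs the gain.

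\section{Notation and prerequisites}

We write $\T=\R/\Z$, $\mu$ for the Lebesgue measure, $\|x\|$ for the distance from $x$ to the nearest integer and $e(x)=e^{2\pi ix}$. When sets of integers are discussed, intervals are intervals of integers. Implied constants, and the meaning of ``$p$ large'', depend only on $h$ and $\lambda$. The property $hA+\lambda\cdot A\neq\Zp$ is preserved by affine maps, and for non-empty $A$ it implies $hA\neq\Zp$.

We use three classical theorems, for which we refer to \cite{HR,Na}.
\begin{itemize}
\item (Cauchy-Davenport) If $\emptyset\neq X\subset\Zp$, then $|jX|\geq\min(p,j|X|-j+1)$.
\item (Kneser) If $X$ is a non-empty subset of a finite abelian group and $H$ is the stabilizer of $jX$, then $|jX|\geq j|X+H|-(j-1)|H|$.
\item (Mann) If $X$ is a set of non-negative integers with $0\in X$ and $|X\cap[1,y]|\geq y/j$ for all integers $y\geq1$, then $jX$ contains every non-negative integer.
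\end{itemize}

We record the size of $\delta$. With $s=h/(h+L)$, one has
$$
\delta_n=\frac{ns(1-ns)}{h(1-s)}.
$$
Some admissible $n$ satisfies $|ns-1/2|\leq s/2$, so that
\begin{equation}
\label{sized}
\frac1{4h}<\frac{1+s}{4h}\leq\delta\leq\frac{1}{4h(1-s)}=\frac1{4h}+\frac1{4L}.
\end{equation}

The next two lemmas adapt known arguments, and we prove them in the form we need. The first rests on reduction modulo the diameter, as in \cite{Ruz}. Sharper versions are due to Lev \cite{Lev}.

\begin{lem}
\label{diam}
Let $A\subset[0,\ell]$ be a set of integers with greatest common divisor $1$, containing $0$ and $\ell\geq1$. If $j\geq2\ell/(|A|-1)$ is an integer and $h\geq2j$, then
$$
[j\ell,(h-j)\ell]\subset hA.
$$
\end{lem}

\begin{proof}
The image $X$ of $A$ in $\Z/\ell\Z$ has $|A|-1$ elements, contains $0$ and generates the group. Suppose that the stabilizer $H$ of $jX$ is a proper subgroup. Then $X$ meets at least two cosets of $H$, so $|X+H|-|H|\geq|X|/2$. Kneser's theorem gives $|jX|>j|X|/2\geq\ell$, which is absurd. Hence $jX=\Z/\ell\Z$.

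Any $y\in[j\ell,(h-j)\ell]$ is therefore congruent modulo $\ell$ to some $z\in jA\subset[0,j\ell]$. Then $y=z+i\ell$ with $0\leq i\leq h-j$, and $y\in hA$ because $0,\ell\in A$.
\end{proof}

The second lemma transfers the problem to the integers. The idea of using a large Fourier coefficient of an iterated sumset is taken from Green and Ruzsa \cite{GR}.

\begin{lem}
\label{rect}
Let $h\geq1000$, let $p$ be large, and let $A\subset\Zp$ satisfy $|A|\geq p/(5h)$ and $hA\neq\Zp$. Then some affine image of $A$ is the reduction of a set of integers $A'\subset[0,\ell]$ such that $0,\ell\in A'$, $\ell<p$ and
$$
[11\ell,(h-11)\ell]\subset hA'.
$$
\end{lem}

\begin{proof}
Put $m=\lfloor h/16\rfloor\geq0.985\,h/16$. Since $16mA\neq\Zp$, the Cauchy-Davenport theorem gives
$$
|mA|\geq m(|A|-1)\geq\frac p{82}\qquad\text{and}\qquad|2mA|\leq\frac{p+6}8 .
$$
Thus $|2mA|/|mA|\leq e^{2.34}$, and one of the sets $X=iA$, $m\leq i<2m$, satisfies
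$$
|X+A|\leq e^{2.34/m}|X|\leq\left(1+\frac{40}h\right)|X| .
$$

Let $\varphi(r)=|X|^{-1}\sum_{x\in X}e(rx/p)$, and choose $r_0\neq0$ maximizing $|\varphi|$ on the non-zero residues. There is a residue $t\notin8X$, and for it $\sum_r\varphi(r)^8e(-rt/p)=0$. By Parseval's identity,
$$
1\leq|\varphi(r_0)|^6\sum_{r\neq0}|\varphi(r)|^2=|\varphi(r_0)|^6\left(\frac p{|X|}-1\right)\leq81\,|\varphi(r_0)|^6,
$$
so that $|\varphi(r_0)|\geq0.48$. For $a,a'\in A$, the sets $X+a$ and $X+a'$ both lie in $X+A$. Their symmetric difference has therefore at most $80|X|/h$ elements, whence
$$
0.48\cdot4\left\|\frac{r_0(a-a')}p\right\|\leq|\varphi(r_0)|\,\left|e\left(\frac{r_0a}p\right)-e\left(\frac{r_0a'}p\right)\right|\leq\frac{80}h .
$$
The points $r_0a/p$ are thus at mutual distance at most $42/h<1/4$ in $\T$, and they lie in an arc of length $42/h$. After translating and dividing by a common divisor, we obtain a set of integers $A'\subset[0,\ell]$ with greatest common divisor $1$, containing $0$ and $\ell$, and such that $y=h\ell/p$ is at most $42$.

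Let $j=\lceil2\ell/(|A|-1)\rceil$. For large $p$ we have $2\ell/(|A|-1)\leq10y+1/2$, so $2j\leq20y+4<h$. By Lemma \ref{diam}, $hA'$ contains $[j\ell,(h-j)\ell]$. It cannot contain $p$ consecutive integers, so $(h-2j)\ell<p$. This implies
$$
y\,(0.996-0.02\,y)<1 .
$$
The left-hand side is concave and exceeds $1$ both at $y=1.05$ and at $y=42$. Hence $y<1.05$ and $j\leq11$, which proves the lemma.
\end{proof}

\section{The two main lemmas}

The first lemma solves the problem under the assumption that both $A$ and $\lambda\cdot A$ are confined to intervals. It also measures the effect of changing the lengths of these intervals.

\begin{lem}
\label{box}
Let $I\subset\R$ be a closed interval of length $u$ and $J\subset\T$ a closed arc of length $v<1$. Put
$$
S=\{x\in I:\lambda x\in J\}\qquad\text{and}\qquad P=hu+v .
$$
Then
$$
\mu(S)\leq
\begin{cases}
\delta P&\text{ if }P\leq1,\\
\delta+(P-1)/h&\text{ if }P\geq1 .
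\end{cases}
$$
\end{lem}

\begin{proof}
Assume first that $P\leq1$. We may suppose that $\mu(S)>0$, and so that $u>0$. The set $\{x\in\R:\lambda x\in J\}$ consists of intervals of length $v/L$ separated by gaps of length $(1-v)/L$. Let $n$ be the number of these intervals which meet $I$. Since $I$ contains $n-1$ gaps, we have
\begin{equation}
\label{twobounds}
\mu(S)\leq F_1=\frac{nv}L\qquad\text{and}\qquad\mu(S)\leq F_2=u-\frac{(n-1)(1-v)}L .
\end{equation}
From $F_2\geq0$ and $1-v\geq hu$ we get $(n-1)h\leq L$. Thus $n$ is admissible in \eqref{defd}, and $0\leq v_n\leq1$. Averaging the two bounds, we find
\begin{equation}
\label{average}
\mu(S)\leq v_nF_1+(1-v_n)F_2=\frac n{h+L}\left(P-\frac{h(n-1)}L\right)\leq\delta_nP,
\end{equation}
where the last step uses $P\leq1$.

If $P\geq1$, we shorten $I$ by $(P-1)/h$, which is at most $u$, and apply the first case.
\end{proof}

We shall apply this to residues. Let $I$ be an interval of $\ell+1\leq p$ integers, and $J$ a set of $w+1<p$ consecutive residues. The corresponding set $S$, for $u=\ell/p$ and $v=w/p$, is a union of $O(1)$ intervals. Therefore
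\begin{equation}
\label{discrete}
|\{x\in I:\lambda x\in J\}|\leq O(1)+
\begin{cases}
\delta\,(h\ell+w)&\text{ if }h\ell+w\leq p,\\
\delta p+(h\ell+w-p)/h&\text{ if }h\ell+w\geq p .
\end{cases}
\end{equation}

The second lemma controls the holes of $hA$. They may appear because $A$ is sparse near $0$, or because $A$ lies in a single residue class there, for instance that of the even numbers. In the second case $A$ need not be sparse, but it omits about half of the available integers. Inequality \eqref{defa} below covers both situations, the set $B$ being that of the available integers.

\begin{lem}
\label{ends}
Let $h\geq1000$, $\ell\geq20$, and let $A\subset B\subset[0,\ell]$ be sets of integers. Assume that $0,\ell\in A$, that $[11\ell,(h-11)\ell]\subset hA$, and that distinct maximal intervals of $B$ are separated by at least ten integers. Let $a$ be the largest integer in $[0,\ell+1]$ such that
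\begin{equation}
\label{defa}
2\,|A\cap[0,a)|\leq|B\cap[0,a)|+\frac a{10}.
\end{equation}
Then $[22a,(h-11)\ell]\subset hA$.
\end{lem}

\begin{proof}
Note that $a$ exists, since $0$ satisfies \eqref{defa}. There is nothing to prove if $a\geq\ell/2$, so we assume $a<\ell/2$. By the maximality of $a$, for $1\leq y\leq\ell+1-a$ we have
\begin{equation}
\label{after}
2\,|A\cap[a,a+y)|>|B\cap[a,a+y)|+\frac y{10},
\end{equation}
and in particular $|A\cap[a,a+y)|>y/10$.

Taking $y=1$ shows that $a\in A$. We claim that $a+1\in A$ too. If not, \eqref{after} with $y=2$ forces $a+1\notin B$. Then none of $a+1,\dots,a+10$ belongs to $B$, and \eqref{after} with $y=10$ reads $2>2$. The claim follows.

The set $X=(A-a)\cap[0,\ell-a]$ thus contains $0$ and $1$. For $1\leq y\leq\ell-a$ it satisfies
$$
|X\cap[1,y]|\geq\max\left(1,\frac{y+1}{10}-1\right)\geq\frac y{20}.
$$
Mann's theorem, applied to the union of $X$ and of all integers greater than $\ell-a$, gives $[0,\ell-a]\subset20X$. In other words,
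$$
[20a,20a+\ell-a]\subset20A .
$$
For $0\leq i\leq h-21$, both $i\ell$ and $i\ell+a$ belong to $(h-20)A$. Since $a\leq\ell-a$, the corresponding translates of the last interval cover $[20a,20a+(h-20)\ell]$. This interval lies in $hA$ and reaches beyond $11\ell$, which finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}}

We may assume that $p$ is large.
\medskip

\noindent\underline{Lower bound}.
\smallskip

Fix $n$ with $\delta_n=\delta$, and let $0<\gamma<v_n$. Define $A$ by \eqref{ensA}, with $v_n-\gamma$ in place of $v_n$. Since $(n-1+v_n)/L=(1-v_n)/h$, the elements of $hA$ have representatives between $0$ and $(1-v_n)p$. Those of $L\cdot A$ have representatives between $0$ and $(v_n-\gamma)p$. Whatever the sign of $\lambda$, it follows that
\begin{equation}
\label{example}
|hA+\lambda\cdot A|\leq(1-\gamma)p+1\qquad\text{and}\qquad|A|\geq\left(\delta-\frac{n\gamma}L\right)p-n .
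\end{equation}
The choice $\gamma=2/p$ gives $M_{h,\lambda}(p)\geq\delta p-O(1)$.
\medskip

\noindent\underline{Upper bound}.
\smallskip

Let $A$ satisfy $hA+\lambda\cdot A\neq\Zp$. In view of \eqref{sized}, we may suppose that $|A|\geq p/(5h)$. By Lemma \ref{rect}, we may then regard $A$ as a set of integers with
$$
\{0,\ell\}\subset A\subset[0,\ell]\qquad\text{and}\qquad[11\ell,(h-11)\ell]\subset hA .
$$
Let $K=[y_0,h\ell-y_1]$ be the maximal interval of $hA$ which contains $[11\ell,(h-11)\ell]$. It has fewer than $p$ elements.

Choose a residue $t$ outside $hA+\lambda\cdot A$, and let $J$ be the complement of $t-K$ in $\Zp$. Then $J$ contains $\lambda\cdot A$ and consists of $w+1$ consecutive residues, where
\begin{equation}
\label{budget0}
h\ell+w=p+y_0+y_1-2 .
\end{equation}
Define
$$
B=\{x\in[0,\ell]:\lambda x\in J\},
$$
so that $A\subset B$. The complement of $J$ has more than $(h-22)\ell\geq(h-22)(|A|-1)\geq p/6$ elements. Distinct maximal intervals of $B$ are therefore separated by at least $p/(6L)-1\geq10$ integers.

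We can now apply Lemma \ref{ends} to the pair $(A,B)$ and to the reflected pair $(\ell-A,\ell-B)$. Call $a$ and $b$ the two integers it defines. We obtain $y_0\leq22a$ and $y_1\leq22b$. Replacing $A$ by $\ell-A$ if necessary, we may assume that $b\leq a$. Then \eqref{budget0} gives
\begin{equation}
\label{budget}
h\ell+w\leq p+44a .
\end{equation}

By \eqref{defa} and the inclusion $A\subset B$,
\begin{equation}
\label{split}
2|A|\leq|B\cap[0,a)|+\frac a{10}+2\,|B\cap[a,\ell]|=|B|+|B\cap[a,\ell]|+\frac a{10}.
\end{equation}
We estimate the two cardinalities by \eqref{discrete} and \eqref{budget}. The first may profit from the holes:
$$
|B|\leq\delta p+\frac{44a}h+O(1).
$$
For the second, we have $h(\ell-a)+w\leq p-(h-44)a$, so that
$$
|B\cap[a,\ell]|\leq\delta p-\delta(h-44)a+O(1).
$$
This also holds when $a=\ell+1$, because $(h-22)\ell<p$. Finally, \eqref{sized} and $h\geq1000$ give
$$
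\delta(h-44)-\frac{44}h-\frac1{10}\geq0.239-0.044-0.1>\frac1{11}.
$$
Inserting these estimates into \eqref{split}, we arrive at
\begin{equation}
\label{final}
|A|+\frac a{22}\leq\delta p+O(1).
\end{equation}
Theorem \ref{main} is proved.\qed

\begin{proof}[Proof of the Corollary]
If $\alpha>1/(4h)$, then \eqref{sized} shows that $\delta<\alpha$ once $L$ is large, and Theorem \ref{main} applies. If $\alpha\leq1/(4h)$, then $\alpha<\delta$ for every $\lambda$, and we use \eqref{example} with a small fixed value of $\gamma$.
\end{proof}

\section{The inverse result: proof of Theorem \ref{inverse}}

Put $\eta=\veps+1/p$. We may assume that $\eta$ is as small as we wish in terms of $h$ and $\lambda$, since otherwise the conclusion is trivial for a large enough $C$. Then $p$ is large and $|A|\geq p/(5h)$. The proof of the upper bound therefore applies to an affine image of $A$, which we still call $A$, and we keep its notation.

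By \eqref{final}, we have $a=O(\eta p)$. Setting $v=w/p$, we deduce from \eqref{budget} that
$$
\frac{h\ell}p+v\leq1+O(\eta).
$$
Shorten the real interval $[0,\ell/p]$ by $O(\eta)$ to obtain an interval $I$ whose length $u$ satisfies $hu+v\leq1$. Let $S$ be the set of Lemma \ref{box} for $I$ and for the arc of length $v$ which corresponds to $J$. All but $O(\eta p)$ elements $x$ of $A$ satisfy $x/p\in S$. As $S$ is a union of $O(1)$ intervals, it follows that
$$
\mu(S)\geq\delta-O(\eta).
$$

Let $n$ be as in the proof of Lemma \ref{box}. By \eqref{average}, we have $\mu(S)\leq\delta_n$. There are only finitely many admissible values of $n$, so for small $\eta$ this forces $\delta_n=\delta$. In particular $v_n>0$. Using \eqref{twobounds} and \eqref{average} again, we get
$$
0\leq v_n\,(F_1-\mu(S))\leq\delta-\mu(S)=O(\eta).
$$
Hence $nv/L=F_1=\delta+O(\eta)$, that is, $v=v_n+O(\eta)$.

By the definition of $n$, the set $S$ is contained in a translate of
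$$
\bigcup_{i=0}^{n-1}\left[\frac iL,\frac{i+v}L\right].
$$
Consequently all but $O(\eta p)$ elements of $A$ lie in one translate of $\Acal_n$. Since $|\Acal_n|=\delta p+O(1)$ and $|A|\geq(\delta-\eta)p$, this translate has only $O(\eta p)$ elements outside $A$. This is the assertion of the theorem.\qed

\section{Two summands: proof of Theorem \ref{two}}

Here it is convenient to work on the circle. We use the following special case of \cite[Theorem 1.3]{CS}.

\begin{cstheorem}
For $\lambda\neq0$, the maximal density of a subset of $\Zp$ with no solution to $x+y+\lambda z=0$ converges, as $p\to\infty$, to the supremum of the measures of the measurable subsets of $\T$ with no solution to this equation.
\end{cstheorem}

Since $\lambda\neq-2$, a translation turns the equation $x+y+\lambda z=t$ into $x+y+\lambda z=0$, both in $\T$ and in $\Zp$ for large $p$. Thus $d(\lambda)$ exists and is equal to this supremum. We also need Raikov's inequality (see \cite{Kn}): non-empty compact sets $E,F\subset\T$ satisfy $\mu(E+F)\geq\min(1,\mu(E)+\mu(F))$.
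\medskip

\noindent\underline{Upper bound}.
\smallskip

The idea of dilating repeatedly, while keeping a pair of sets whose measures have a large sum, is borrowed from the covering lemma of \cite{Kr}, which treats dilation by $2$.

Suppose that $d(\lambda)>1/4$. By inner regularity, there is a compact set $Q\subset\T$ with $\mu(Q)>1/4$ and $0\notin Q+Q+\lambda\cdot Q$. Put $\sigma=\min(1,2\mu(Q))>1/2$ and $Q_j=\lambda^j\cdot Q$. We construct by induction non-empty compact sets $E,F\subset Q_j$ such that
\begin{equation}
\label{invariant}
\mu(E)+\mu(F)\geq\sigma\qquad\text{and}\qquad0\notin E+F+Q_{j+1}.
\end{equation}
For $j=0$, take $E=F=Q$.

Assume that \eqref{invariant} holds for $j$. The sets $E+F$ and $-Q_{j+1}$ are disjoint, so Raikov's inequality gives
\begin{equation}
\label{small}
\mu(Q_{j+1})\leq1-\sigma<\sigma .
\end{equation}
For $1\leq i\leq L$, let $E_i$ be the set of points having at least $i$ preimages in $E$ under multiplication by $\lambda$, and define $F_i$ in the same way. These are compact subsets of $Q_{j+1}$, and
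$$
\sum_{i=1}^L\big(\mu(E_i)+\mu(F_{L+1-i})\big)=L\,(\mu(E)+\mu(F)).
$$
Hence $\mu(E_i)+\mu(F_{L+1-i})\geq\sigma$ for some $i$. By \eqref{small}, neither of these two sets is empty.

Suppose that $y+y'+\lambda z=0$ with $y\in E_i$, $y'\in F_{L+1-i}$ and $z\in Q_{j+1}$. Among the $L$ preimages of $y$, at least $i$ belong to $E$. At least $L+1-i$ of them have the form $-x'-z$ with $x'\in F$. Some preimage is of both kinds, which contradicts \eqref{invariant}. The pair $(E_i,F_{L+1-i})$ therefore satisfies \eqref{invariant} for $j+1$.

We conclude that \eqref{small} holds for all $j$. On the other hand, multiplication by $\lambda^j$ stretches an arc of length $L^{-j}$ over the whole circle. Centering this arc at a density point of $Q$ shows that $\mu(Q_j)\to1$, a contradiction.
\medskip

\noindent\underline{Lower bound}.
\smallskip

For $x\in\T$, put
$$
u_1(x)=2\|x\|,\qquad u_2(x)=2\|\lambda x\|,\qquad u_3(x)=2\left\|\lambda^2x-\frac{\lambda-1}2\right\|,
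$$
and define
$$
A=\left\{x\in\T:\ 3u_1(x)+u_2(x)<\frac{11}{10},\quad3u_2(x)+u_3(x)<\frac95\right\}.
$$
Suppose that $x,y,z\in A$ satisfy $x+y+\lambda z=1/2$. Then also $\lambda x+\lambda y+\lambda^2z-(\lambda-1)/2=1/2$, and the triangle inequality yields
$$
u_1(x)+u_1(y)+u_2(z)\geq1\qquad\text{and}\qquad u_2(x)+u_2(y)+u_3(z)\geq1 .
$$
Adding three times the first inequality to the second, we get $4<2\cdot11/10+9/5=4$, which is absurd. Hence $d(\lambda)\geq\mu(A)$.

A fixed non-zero integer polynomial does not vanish at $\lambda$ when $|\lambda|$ is large. By Weyl's criterion, the distribution of $(u_1,u_2,u_3)$ therefore tends to the uniform distribution on $[0,1]^3$ as $|\lambda|\to\infty$. It follows that $\mu(A)$ tends to
$$
\int_0^1\int_0^{(9/5-u_3)/3}\frac{11/10-u_2}3\,du_2\,du_3=\frac{1021}{8100}.
$$
This completes the proof of Theorem \ref{two}.\qed

\begin{thebibliography}{99}

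\bibitem{CGG} P. Candela, D. Gonz\'alez-S\'anchez and D. J. Grynkiewicz, {\em On sets with small sumset and $m$-sum-free sets in $\Zp$}, Bull. Soc. Math. France 149 (2021), 155--177.

\bibitem{CdR} P. Candela and A. de Roton, {\em On sets with small sumset in the circle}, Q. J. Math. 70 (2019), 49--69.

\bibitem{CS} P. Candela and O. Sisask, {\em On the asymptotic maximal density of a set avoiding solutions to linear equations modulo a prime}, Acta Math. Hungar. 132 (2011), 223--243.

\bibitem{CL} D. Conlon and J. Lim, {\em Sums of dilates over groups of prime order}, arXiv:2409.17112.

\bibitem{FP} G. Fiz Pontiveros, {\em Sums of dilates in $\Z_p$}, Combin. Probab. Comput. 22 (2013), 282--293.

\bibitem{GR} B. Green and I. Z. Ruzsa, {\em Sets with small sumset and rectification}, Bull. London Math. Soc. 38 (2006), 43--52.

\bibitem{HR} H. Halberstam and K. F. Roth, {\em Sequences}, second edition, Springer, 1983.

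\bibitem{Kn} M. Kneser, {\em Summenmengen in lokalkompakten abelschen Gruppen}, Math. Z. 66 (1956), 88--110.

\bibitem{Lev} V. F. Lev, {\em Optimal representations by sumsets and subset sums}, J. Number Theory 62 (1997), 127--143.

\bibitem{LMPV} V. Lev, M. Matolcsi, P. P. Pach and D. Varga, {\em On the density of Kravitz sets}, arXiv:2510.16522.

\bibitem{Na} M. B. Nathanson, {\em Additive number theory: inverse problems and the geometry of sumsets}, Springer, 1996.

\bibitem{P} A. Plagne, {\em Sums of dilates in groups of prime order}, Combin. Probab. Comput. 20 (2011), 867--873.

\bibitem{PdR} A. Plagne and A. de Roton, {\em Maximal sets with no solution to $x+y=3z$}, Combinatorica 36 (2016), 229--248.

\bibitem{Ruz} I. Z. Ruzsa, {\em Diameter of sets and measure of sumsets}, Monatsh. Math. 112 (1991), 323--328.

\bibitem{Kr} {\em The maximum density of Kravitz sets tends to $1/4$}, preprint, arXiv:2612.13971.

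\end{thebibliography}

\end{document}
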